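\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defprop}[thm]{Definition and Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand\A{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\mt{\mathbin{\hat\times}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\aug{aug}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[The cohomology ring of a real projective arrangement]
{The integral cohomology ring of the complement of a real projective
subspace arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

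\begin{abstract}
We give a formula for the cup product, with coefficients in any
commutative ring, in the complement of an arbitrary arrangement of
subspaces of a real projective space. Its ingredients are the
intersection poset, the dimension function, and signs of determinants.
The signs are indispensable even modulo~$2$, and even if all
codimensions are large.
\end{abstract}

\subjclass[2020]{52C35, 55N45}
\keywords{subspace arrangement, real projective space, cohomology ring,
intersection product}

\maketitle

\section{Introduction}

Consider a finite set $\A$ of proper linear subspaces of a real vector
space $V$ of dimension $n+1$, and the open manifold
\[M=PV\setminus\bigcup_{A\in\A}PA.\]
The intersections of members of $\A$, among which we count $V$ itself,
form a poset $Q$ under inclusion.

Goresky and MacPherson computed the cohomology groups of complements of
affine and of projective arrangements, in the real projective case
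modulo~$2$ \cite[Part~III]{GM}. This raised the problem of finding the
products. For complex linear arrangements it was solved rationally by
De~Concini and Procesi \cite{DCP} and Yuzvinsky \cite{Yuz}, and
integrally by Deligne, Goresky and MacPherson \cite{DGM} and by
de~Longueville and Schultz \cite{dLS}. The formula of \cite{dLS} also
covers real linear arrangements in which no intersection has
codimension one in another. Orientations enter it only through signs,
so for these arrangements the ring modulo~$2$ is combinatorial. The
complex projective case is due to Schultz \cite{Sch}. He observed that
the real analogue of his formula holds modulo~$2$ in an associated
graded ring, and fails in the ring itself \cite[Section~5]{Sch}. To our
knowledge, the products in the real projective case have remained
undetermined, both integrally and modulo~$2$.

We determine them with arbitrary coefficients and with no hypothesis on
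the arrangement.

\begin{nota}
We put $d(u)=\dim u-1$ and $Q_k=\{u\in Q\colon d(u)\ge k\}$. A
superscript~$\circ$ indicates that $V$ has been removed from a poset.
The order complex of a poset $P$ is $\Delta P$, and $C_*(\Delta P)$ is
its simplicial chain complex, in which degenerate simplices are zero.
A simplex $\sigma=\langle u_0,\dots,u_p\rangle$, $u_0<\dots<u_p$, has
front faces $\sigma_{\le a}=\langle u_0,\dots,u_a\rangle$ and back
faces $\sigma_{\ge a}=\langle u_a,\dots,u_p\rangle$.
\end{nota}

The following product is taken from the work cited above.

\begin{defn}
For $c,c'\in C_*(\Delta Q)$, the chain $c\mt c'$ is the image of the
shuffle product $c\times c'\in C_*(\Delta(Q\times Q))$ under
$(u,v)\mapsto u\cap v$.
\end{defn}

Let $W$ be the cellular chain complex of $S^n$ with two antipodal cells
in each dimension, and let
\begin{equation}\label{eq:K}
K=\bigoplus_{k=0}^n W_k\otimes C_*(\Delta Q_k,\Delta Q_k^\circ)
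\ \subset\ W\otimes C_*(\Delta Q,\Delta Q^\circ).
\end{equation}
The elements of $K$ on which the antipodal map acts by $(-1)^{n+1}$
form a complex whose homology is $H^{n-*}(M)$. Our main result,
Theorem~\ref{thm:main}, says that the product is induced by
\begin{equation}\label{eq:product}
(e\otimes\sigma)\bullet(e'\otimes\tau)
=\sum_{a,b}\pm\, I(e\otimes\sigma_{\le a}\otimes e'\otimes\tau_{\le b})
 \otimes(\sigma_{\ge a}\mt\tau_{\ge b}).
\end{equation}
The signs are given in \eqref{eq:lift2}. The map $I$ takes values in
$W$, and Proposition~\ref{prop:det} computes it from signs of
determinants.

The formula becomes much simpler if the dimensions of comparable
non-zero elements of $Q$ never differ by one. In that case the integral
ring depends only on $Q$, $d$ and one sign for each transversal pair of
subspaces (Theorem~\ref{thm:gap}). Modulo~$2$ the complex formula needs
a single correction term, which we give in closed form
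(Theorem~\ref{thm:mod2}). This term cannot be removed by a better
choice of generators. For every $k\ge1$ there are two arrangements of
four disjoint $k$-planes in $\R P^{2k+1}$ whose complements have
non-isomorphic cohomology rings modulo~$2$
(Theorem~\ref{thm:example}). By \cite{dLS}, the double covers of these
complements do have isomorphic rings modulo~$2$.

Homotopy models of the shape \eqref{eq:K} go back to Ziegler and
\v Zivaljevi\'c \cite{ZZ}, see also \cite{WZZ}. From \cite{Sch} we take
the double complex of Definition~\ref{def:B}, the bilinear maps of
Definition~\ref{def:adapted}, and the use of the Alexander--Whitney
formula to lift such maps to the double complex. The additional
ingredient is a filtration of the sphere by complements of subspaces
of a generic flag. It allows us to read off the class in $K$ of an
intersection cycle by counting points, so that no extension problem
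has to be solved.

\section{A chain complex for the arrangement}

Let $S=(V\setminus0)/\R_{>0}$ be the sphere of $V$. The group
$G=\{1,T\}$ acts on it by the antipodal map. A subspace $u$ has a
sphere $Su\subset S$, and we put $\Sigma=\bigcup_{A\in\A}SA$. Singular
chain complexes are denoted by $\Sing$. An \emph{equivalence} is a
chain homotopy equivalence over $\Z[G]$. Between bounded below
complexes of free $\Z[G]$-modules, every equivariant chain map that is
an isomorphism in homology is an equivalence.

We fix linear coordinates $y_0,\dots,y_n$ on $V$ which are
\emph{generic}, meaning that $y_0,\dots,y_{d(u)}$ are coordinates on
$u$ for every $u\in Q_0$. Let $x^u_0,\dots,x^u_{d(u)}$ be the basis of
$u$ dual to them. It orients $u$, and for $u=V$ it orients $S$.

\begin{nota}
Let $H_i=\{y_0=\dots=y_{i-1}=0\}$ and $F_i=S\setminus SH_{i+1}$, with
$F_i=\emptyset$ for $i<0$ and $F_i=S$ for $i\ge n$. Let $S^i$ be the
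boundary of the cross-polytope with vertices
$\pm x^V_0,\dots,\pm x^V_i$, regarded as a subspace of $S$. Its
hemispheres $y_i\ge0$ and $y_i\le0$ are the cells $e_i$ and $Te_i$
that generate $W_i$. We orient them so that
$\partial e_i=e_{i-1}+(-1)^iTe_{i-1}$.
\end{nota}

The inclusions $S^i\subset F_i$ and $Su\subset F_{d(u)}$ are homotopy
equivalences. In particular
\[W_i=H_i(S^i,S^{i-1})=H_i(F_i,F_{i-1}).\]
We order the vertices of each face of $S^n$ by their indices.
Subdividing the hemispheres into faces then defines an equivariant
chain map $\iota\colon W\to\Sing(S)$.

\begin{defn}\label{def:B}
A \emph{system} $\cC$ is a family of non-negative complexes $\cC(u)$,
$u\in Q$, of free $\Z[G]$-modules with $\cC(u)\subset\cC(v)$ for
$u\le v$, and with $\cC(0)=0$ if $0\in Q$. We put
\[B(\cC)=\bigoplus_{u_0<\dots<u_p=V}\cC(u_0)\otimes
 \langle u_0,\dots,u_p\rangle,\]
a subcomplex of $\cC(V)\otimes C_*(\Delta Q,\Delta Q^\circ)$. The chain
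map
\[\aug\colon B(\cC)\to\cC(V)\Big/\sum_{u\ne V}\cC(u)\]
sends $c\otimes\langle V\rangle$ to $c$ and vanishes on the summands
with $p>0$.
\end{defn}

Filtering by $p$ shows that a map of systems which is an equivalence
for each $u$ induces an equivalence on $B$. We apply this to
\[W(u)=W_{\le d(u)},\qquad \cF(u)=\Sing(F_{d(u)}),\qquad
  \cS(u)=\Sing(Su),\]
and obtain equivalences
\begin{equation}\label{eq:zigzag}
K=B(W)\xrightarrow{\ B(\iota)\ }B(\cF)\longleftarrow B(\cS).
\end{equation}

\begin{lem}\label{lem:aug}
The map $B(\cS)\to\Sing(S,\Sigma)$ induced by $\aug$ is an equivalence.
\end{lem}

\begin{proof}
We argue as in \cite[Section~2]{Sch}. For a singular simplex $t$ of
$S$, let $u_t$ be the least element of $Q$ whose sphere contains its
image. Filter $B(\cS)$ by singular degree. The associated graded
complex is the sum over all $t$ of the complexes
$C_*(\Delta[u_t,V],\Delta[u_t,V))$. These are acyclic for $u_t\ne V$
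and equal to $\Z$ for $u_t=V$. Hence $\aug$ is an isomorphism in
homology. So is $\sum_{u\ne V}\Sing(Su)\to\Sing(\Sigma)$, because the
$Su$ are subcomplexes of a triangulation of $S$.
\end{proof}

We next describe how to produce maps from $K$ and $K\otimes K$ to
$B(\cC)$.

\begin{defn}
Let
\[X=\bigcup_{k=0}^nS^k\times\Delta Q_k,\qquad
  L_1=\bigoplus_{k=0}^nW_k\otimes C_*(\Delta Q_k),\]
so that $L_1$ is the cellular chain complex of $X$. Let $L_2$ be
$L_1\otimes L_1$ with the usual differential, but with all degrees
lowered by $n$ and with $T$ acting as $(-1)^{n+1}T\otimes T$. Let
$K_1=K$ and $K_2=K\otimes K$ be the corresponding quotients of $L_1$
and $L_2$. The \emph{labels} of the cells of $L_1$ and $L_2$ are
\[\lambda(e\otimes\sigma)=\max\sigma,\qquad
  \lambda(e\otimes\sigma\otimes e'\otimes\tau)=\max\sigma\cap\max\tau.\]
An equivariant linear map $\phi\colon L_r\to\cC(V)$ is \emph{carried}
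by the system $\cC$ if $\phi(z)\in\cC(\lambda(z))$ for every cell $z$.
\end{defn}

\begin{defprop}\label{prop:lift}
For $\phi\colon L_r\to\cC(V)$ carried by $\cC$, define
$\tilde\phi\colon K_r\to B(\cC)$ as follows. For $r=1$,
\[\tilde\phi(e\otimes\sigma)
 =\sum_a\phi(e\otimes\sigma_{\le a})\otimes\sigma_{\ge a}.\]
For $r=2$, with $\dim\sigma=p$, $\dim\tau=q$ and $\dim e'=l$,
\begin{multline}\label{eq:lift2}
\tilde\phi(e\otimes\sigma\otimes e'\otimes\tau)
=\sum_{a=0}^p\sum_{b=0}^q(-1)^{(p-a)(l+b)+n(p+q-a-b)}\\
 \phi(e\otimes\sigma_{\le a}\otimes e'\otimes\tau_{\le b})
 \otimes(\sigma_{\ge a}\mt\tau_{\ge b}).
\end{multline}
This construction takes chain maps to chain maps and chain homotopies
to chain homotopies. The composition $\aug\circ\tilde\phi$ is the map
induced by $\phi$.
\end{defprop}

\begin{proof}
Consider $r=2$. The Alexander--Whitney maps of the two factors,
followed by the interchange of the two middle terms and by $\mt$, form
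a chain map
\[L_1\otimes L_1\to L_1\otimes L_1\otimes C_*(\Delta Q).\]
Formula \eqref{eq:lift2} is its composition with
$z\otimes c\mapsto(-1)^{n|c|}\phi(z)\otimes c$. The sign compensates
for the shift of degrees, so this second map is a chain map or a chain
homotopy whenever $\phi$ is one.

Every simplex of $\sigma_{\ge a}\mt\tau_{\ge b}$ starts at the label of
$e\otimes\sigma_{\le a}\otimes e'\otimes\tau_{\le b}$, so the values lie
in $B(\cC)$. It ends at $\max\sigma\cap\max\tau$, so the map factors
through $K_2$. The only term which survives $\aug$ is the one with
$a=p$ and $b=q$. The case $r=1$ is the same, without the interchange
and the shift.
\end{proof}

The next lemma replaces singular chains by elements of $W$ without
losing control of the labels.

\begin{lem}\label{lem:cell}
Let $\phi\colon L_r\to\Sing(S)$ be an equivariant chain map such that
\[\phi(z)\in\Sing(F_i\cap F_{d(\lambda(z))})\]
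for every cell $z$ of degree $i$. Let $\phi^W(z)$ be the class of
$\phi(z)$ in $H_i(F_i,F_{i-1})=W_i$. Then $\phi^W$ is a chain map
carried by $W$, and there is a chain homotopy from $\iota\phi^W$ to
$\phi$ which is carried by $\cF$.
\end{lem}

\begin{proof}
The differential of $W$ is the connecting map of the triple
$(F_i,F_{i-1},F_{i-2})$, so $\phi^W$ is a chain map. For a cell $z$ of
degree $i$, put $j=\min(i,d(\lambda(z)))$. If $j<i$, then
$\phi^W(z)=0$. Hence $\phi^W$ is carried by $W$.

By induction on $i$ we construct $D(z)\in\Sing(F_j)$ with
$\partial D+D\partial=\phi-\iota\phi^W$. We do this for one cell of
each orbit and extend equivariantly. For $j<0$ we take $D(z)=0$.
Otherwise, since labels do not increase on passing to faces,
\[c=\phi(z)-\iota\phi^W(z)-D\partial z\]
is an $i$-cycle in $F_j$, and we have to show that it bounds there. If
$j<i$, then $H_i(F_j)=0$. If $j=i$, then $D\partial z$ lies in
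$F_{i-1}$, so $c$ vanishes in $H_i(F_i,F_{i-1})$, and $H_i(F_i)$ injects
into this group.
\end{proof}

We give $X$ the triangulation in which each product of a face of $S^k$
with a simplex of $\Delta Q_k$ is subdivided by shuffles.

\begin{defn}\label{def:adapted}
An equivariant map $f\colon X\to V$, polynomial on each simplex, is
\emph{adapted} if the following holds for every simplex $\sigma$ of
$\Delta Q_k$ and every $(\mu,s)\in S^k\times\sigma$: the vector
$f(\mu,s)$ lies in $\max\sigma$, and its first $k+1$ coordinates are
those of $\mu$.
\end{defn}

We shall use two adapted maps. The \emph{bilinear} one is
\[f\Bigl(\mu,\sum_as_au_a\Bigr)=\sum_{j,a}\mu_js_ax_j^{u_a}.\]
The \emph{piecewise linear} one agrees with it on vertices and is affine
on simplices. An adapted map does not vanish, so we may regard it as a
map to $S$. It induces a chain map $f_\#\colon L_1\to\Sing(S)$ carried
by $\cS$. Any two adapted maps are linearly homotopic through adapted
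maps.

\begin{prop}\label{prop:additive}
Let $f$ be adapted. As maps $K\to B(\cF)$, the maps $\tilde f_\#$ and
$B(\iota)$ are equivariantly chain homotopic. The map
$K\to\Sing(S,\Sigma)$ induced by $f_\#$ is an equivalence.
\end{prop}

\begin{proof}
Since $f(e_k\times\sigma)\subset F_k$, Lemma~\ref{lem:cell} applies to
$f_\#$. The element $f_\#^W(e\otimes\sigma)$ is $e$ if $\sigma$ is a
vertex and $0$ otherwise. Thus the lift of $f_\#^W$ is the identity of
$K$, and Proposition~\ref{prop:lift} gives the first claim. By
\eqref{eq:zigzag}, $\tilde f_\#\colon K\to B(\cS)$ is then an
equivalence. Now apply Lemma~\ref{lem:aug}.
\end{proof}

\begin{nota}
Fix a commutative coefficient ring $R$. For a complex $C$ of
$\Z[G]$-modules we put
\[C^+=\{c\in C\otimes R\colon Tc=(-1)^{n+1}c\}.\]
\end{nota}

Lifting chains to the double cover identifies $\Sing(S,\Sigma)^+$ with
the chain complex of $(PV,\Sigma/G)$ with coefficients in the
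orientation system of $PV$. Proposition~\ref{prop:additive} and
Poincar\'e duality therefore give an isomorphism
\begin{equation}\label{eq:h}
h\colon H_*(K^+)\xrightarrow{\ \cong\ }H^{n-*}(M;R),
\end{equation}
which does not depend on the adapted map.

\section{Intersection numbers}

Cycles in the image of $f$ need not be transversal to each other. We
shall move them, and we first provide room for doing so.

Fix an invariant open neighbourhood $U$ of $\Sigma$ which deformation
retracts to $\Sigma$. For $u\in Q_0$, let $\pi_u\colon V\to u$ be the
projection along $H_{d(u)+1}$, and put
\[N(u)=\{[y]\in S\colon |y-\pi_uy|<\delta_u|\pi_uy|\},\qquad
  N(0)=\emptyset.\]
Then $Su\subset N(u)\subset F_{d(u)}$, and $N(u)$ deformation retracts
to $Su$. We choose the numbers $\delta_u>0$ by descending induction on
$d(u)$, so that $N(u)\subset N(v)$ for $u<v$ and $N(u)\subset U$ for
$u\ne V$. Then $\cN(u)=\Sing(N(u))$ is a system, and the inclusions
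\begin{equation}\label{eq:N}
B(\cS)\subset B(\cN)\subset B(\cF)
\end{equation}
are equivalences.

\begin{defprop}\label{def:admissible}
Let $f$ be adapted. A pair $(g_1,g_2)\in\GL(V)^2$ is \emph{admissible}
if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] We have $g_1Su\cap g_2Sv\subset N(u\cap v)$ for all
$u,v\in Q$, and each $g_j$ is joined to the identity by a path in
$\GL(V)$ along which the image of $\Sigma$ stays in $U$.
\item[(b)] On every product of two open simplices of $X$, the map
$g_1f\times g_2f$ to $S\times S$ is transversal to the diagonal copies
of $SH_0=S,SH_1,\dots,SH_n$.
\end{enumerate}
Almost every pair close to the identity is admissible.
\end{defprop}

\begin{proof}
Condition (a) holds near the identity by compactness. Since $\GL(V)^2$
acts transitively on $S\times S$, condition (b) holds for almost all
pairs by the parametric transversality theorem.
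\end{proof}

Fix an admissible pair, and consider the compact semialgebraic set
\[Z=\{(z,z')\in X\times X\colon g_1f(z)=g_2f(z')\text{ in }S\}\]
with its map $\gamma\colon Z\to S$, $\gamma(z,z')=g_1f(z)$. By (b), $Z$
meets every product of closed simplices in a manifold with corners of
codimension $n$. We coorient the diagonal of $S\times S$ by identifying
its normal bundle with the tangent bundle of $S$. An orientation of a
product of simplices then orients its intersection with $Z$, by the
rule that normal directions come last. With this rule, intersecting
with $Z$ commutes with taking boundaries.

\begin{defn}\label{def:I}
Choose an equivariant ordered triangulation of $Z$ in which all these
manifolds are subcomplexes. For a cell $z$ of $L_2$, let $\Phi(z)$ be
the image under $\gamma$ of the fundamental chain of $Z\cap z$. We put
\[I=\Phi^W\colon L_2\to W.\]
\end{defn}

We have to check that Lemma~\ref{lem:cell} applies. The map $\Phi$ is a
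chain map. It is equivariant, because the antipodal map multiplies the
coorientation of the diagonal by $(-1)^{n+1}$. By (a) it is carried by
$\cN$, and hence by $\cF$. Finally, a cell $z$ of degree $i$ has
dimension $n+i$, while the diagonal copy of $SH_{i+1}$ has codimension
$n+i+1$. So (b) implies that $\Phi(z)$ lies in $F_i$.

The difference $F_i\setminus F_{i-1}$ consists of the two open
hemispheres $\pm y_i>0$ of $SH_i$, which meet $S^i$ transversally in the
centres of $e_i$ and $Te_i$. The coefficients of $e_i$ and $Te_i$ in
$I(z)$ are therefore the intersection numbers of $\Phi(z)$ with these
hemispheres. They can be computed by linear algebra.

\begin{prop}\label{prop:det}
Let $f$ be the piecewise linear adapted map and $z=z_1\otimes z_2$ a
cell of $L_2$ of degree $i$, $0\le i\le n$. Then $I(z)$ is a sum of
contributions, one for each pair of top-dimensional simplices
$\alpha\subset z_1$ and $\beta\subset z_2$, obtained as follows.

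Let $a_0,\dots,a_r$ be the images of the vertices of $\alpha$ under
$g_1f$, and $b_0,\dots,b_t$ those of $\beta$ under $g_2f$. Write
$\bar a_j$ for the first $i$ coordinates of $a_j$, and form the matrix
\[\Gamma=\begin{pmatrix}
a_0&\cdots&a_r&-b_0&\cdots&-b_t\\
\bar a_0&\cdots&\bar a_r&0&\cdots&0
\end{pmatrix}\]
with $n+i+1$ rows and $n+i+2$ columns, numbered from $0$. Let $m_j$ be
$(-1)^j$ times the minor which omits column $j$. The contribution is
zero unless all $m_j$ are positive or all are negative. In that case it
is $\pm e_i$ if $m_0\sum_{j\le r}m_jy_i(a_j)>0$, and $\pm Te_i$
otherwise. Its sign is that of $m_0$, times a factor which depends only
on $n$, $r$, $t$, the hemisphere, and the orientations of $\alpha$ and
$\beta$.
\end{prop}

\begin{proof}
By (b), only finitely many points of $Z\cap(\alpha\times\beta)$ are
mapped to $SH_i$, and all of them are interior points. They correspond
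to the rays in $\ker\Gamma$ with positive coordinates. These rays form
an open set among all rays of the kernel. If there is one, the kernel
is therefore a line, spanned by $(m_j)$ according to Cramer's rule.
Conversely, if the $m_j$ have a common non-zero sign, they provide such
a ray. Its image in $S$ is represented by $m_0\sum_{j\le r}m_ja_j$, which
determines the hemisphere.

The equations $y-y'=0$, $\bar y=0$ coorient the diagonal copy of $H_i$
in $V\times V$. With respect to this coorientation, the intersection
index is the sign of the determinant of $\Gamma$ on a hyperplane
transversal to the ray. Up to a factor of the stated kind, this is the
sign of $m_0$.
\end{proof}

\section{The product formula}

We write $\bullet$ for the product on $H^*(M;R)$ which corresponds under
Poincar\'e duality to the intersection product, with the orientation
rule used above. It is the cup product, up to a universal sign that
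depends only on $n$, the two degrees, and one's conventions for
duality; see \cite[VIII.13]{Dold}.

\begin{thm}\label{thm:main}
Let $\A$ be any arrangement and $R$ any commutative ring. For cycles
$c,c'\in K^+$, the chain $\tilde I(c\otimes c')$ is a cycle in $K^+$,
and
\[h[c]\bullet h[c']=h[\tilde I(c\otimes c')].\]
In other words, \eqref{eq:product} with the signs of \eqref{eq:lift2}
induces the product of $H^*(M;R)$.
\end{thm}

\begin{proof}
The element $c\otimes c'$ is a cycle in $K_2^+$, so the first claim
follows from Proposition~\ref{prop:lift}.

We may compute intersection products in $\Sing(S,U)^+$. By
Definition~\ref{def:admissible}(a), the classes of $f_\#c$ and $f_\#c'$
are represented there by $(g_1f)_\#c$ and $(g_2f)_\#c'$. By (b) these
cycles are transversal. Their intersection product is thus represented
by their geometric intersection, which is
\[\aug\tilde\Phi(c\otimes c').\]

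Lemma~\ref{lem:cell} together with Proposition~\ref{prop:lift}, and
then Proposition~\ref{prop:additive}, give equivariant chain homotopies
\[\tilde\Phi\simeq B(\iota)\circ\tilde I\simeq\tilde f_\#\circ\tilde I\]
of maps $K_2\to B(\cF)$. The first and the last of these maps take
values in $B(\cN)$. By \eqref{eq:N} they are equivariantly homotopic as
maps to $B(\cN)$. Since $N(u)\subset U$ for $u\ne V$, the map $\aug$
sends $B(\cN)$ to $\Sing(S,U)$. Hence $\aug\tilde\Phi(c\otimes c')$ is
homologous in $\Sing(S,U)^+$ to
$\aug\tilde f_\#\tilde I(c\otimes c')=f_\#\tilde I(c\otimes c')$.
\end{proof}

\begin{rem}
If the superscripts $+$ are omitted, the same proof computes the ring of
the double cover $S\setminus\Sigma$. Real affine arrangements are
included in the theorem, by adding the hyperplane at infinity to $\A$.
\end{rem}

\section{Coefficients modulo two}

In this section $R=\Z/2$. The complex $W^+$ has the basis
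$\bar e_k=e_k+Te_k$ and zero differential. Hence $K^+$ is the direct sum
of the complexes $\bar e_k\otimes C_*(\Delta Q_k,\Delta Q_k^\circ)$, and
\eqref{eq:h} is the sum of maps
\[h_k\colon H_p(\Delta Q_k,\Delta Q^\circ_k)\to H^{n-k-p}(M).\]
We put $h_k=0$ unless $0\le k\le n$.

\begin{defn}\label{def:eps}
Let $u,v\in Q_0$ with $u+v=V$, and let $j=\dim(u\cap v)$. We define
$\eps(u,v)=\pm1$ to be the sign of
\[\det(x^u_j,\dots,x^u_{d(u)},x^v_j,\dots,x^v_{d(v)}),\]
taken with respect to the coordinates $y_j,\dots,y_n$ of $H_j$.
\end{defn}

Equivalently, extend a positive basis of $u\cap v$ to a positive basis
of $u$ and to a positive basis of $v$. Then $\eps(u,v)$ is the sign of
the resulting basis of $V$.

\begin{defn}
The arrangement \emph{has gaps} if $d(v)-d(u)\ge2$ for all $u<v$ in
$Q_0$.
\end{defn}

\begin{thm}\label{thm:mod2}
Let $c=\sum c_\sigma\sigma$ and $c'=\sum c'_\tau\tau$ be cycles
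modulo~$2$ of $(\Delta Q_k,\Delta Q_k^\circ)$ and
$(\Delta Q_l,\Delta Q_l^\circ)$. Then
\[h_k(c)\,h_l(c')=\sum_{m\ge0}h_{k+l-n+m}(r_m),\]
where $r_0=c\mt c'$ and
\[r_1=\sum c_\sigma c'_\tau\,
 (\sigma_{\ge1}\mt\tau+\sigma\mt\tau_{\ge1}).\]
The last sum runs over those $\sigma,\tau$ whose least vertices $u,v$
satisfy
\[d(u)=k,\qquad d(v)=l,\qquad u+v=V,\qquad\eps(u,v)=-1,\]
and $\sigma_{\ge1}=0$ if $\sigma$ is a vertex. If the arrangement has
gaps, the terms with $m\ge2$ vanish.
\end{thm}

\begin{proof}
We use the bilinear adapted map and an admissible pair close to the
identity. Fix $m\ge0$ such that $i=k+l-n+m$ lies between $0$ and $n$.
Let $P$ be the product cell complex $\Delta Q_k\times\Delta Q_l$, and
let $Y$ be the subcomplex of cells $\sigma\times\tau$ with
$d(\max\sigma\cap\max\tau)<i$. For a cochain $\eta$ of $(P,Y)$, put
\[\eta\frown(\sigma\otimes\tau)
 =\sum_{a,b}\eta(\sigma_{\le a}\times\tau_{\le b})\,
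  \sigma_{\ge a}\mt\tau_{\ge b}
 \in C_*(\Delta Q_i,\Delta Q_i^\circ).\]
As usual, $\partial(\eta\frown z)=\delta\eta\frown z+\eta\frown\partial z$.
Define an $m$-cochain $\omega_m$ by
\[I(\bar e_k\otimes\sigma\otimes\bar e_l\otimes\tau)
  =\omega_m(\sigma\times\tau)\,\bar e_i.\]
Since $I$ is a chain map carried by $W$, this is a cocycle of $(P,Y)$.
Theorem~\ref{thm:main} gives the product formula with
$r_m=\omega_m\frown(c\otimes c')$. The homology class of $r_m$ depends
only on the class of $\omega_m$ in $H^m(P,Y)$.

For $m=0$, the value of $\omega_0$ on a vertex counts the common points
of three transversal projective subspaces whose codimensions add up to
$n$. So $\omega_0=1$.

For $m=1$ and $(s,t)\in P$, consider the linear map
\begin{align*}
\R^{k+1}\times\R^{l+1}&\to V\times\R^i,\\
(\mu,\nu)&\mapsto
 \bigl(g_1f(\mu,s)-g_2f(\nu,t),\ \overline{g_1f(\mu,s)}\bigr),
\end{align*}
where the bar again denotes the first $i$ coordinates. Source and target
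have the same dimension. Let $J(s,t)$ be the determinant. The points
counted by $\omega_1$ on an edge of $P$ are the lines in the kernels of
these maps along the edge. By transversality, $J$ does not vanish at the
vertices. At each zero on the edge the kernel is a line, and the
derivative along the edge maps this line isomorphically to the cokernel,
so the zero is simple. Therefore $\omega_1=\delta\eta$, where $\eta$ is
the characteristic function of the set of vertices with $J<0$.

Here $Y$ consists of the vertices $(u,v)$ with $d(u)=k$, $d(v)=l$ and
$u+v=V$. At such a vertex and for $g_1=g_2=1$, the determinant $J$ is
that of Definition~\ref{def:eps}, up to a sign depending only on $k$, $l$
and $n$. Its sign is the same for $g_1,g_2$ close to the identity. Let
$\eta'$ be the characteristic function of the set of vertices of $Y$
with $\eps=-1$. Then $\eta-\eta'$ is constant on $Y$, so $\omega_1$ and
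$\delta\eta'$ have the same class in $H^1(P,Y)$. The chain
$\delta\eta'\frown(c\otimes c')$ is the stated expression for $r_1$.

Finally, let the arrangement have gaps and $m\ge2$. If $u$ and $v$ are
the greatest vertices of the two factors of a cell of $Y$, then
\[d(u)+d(v)\le n+d(u\cap v)\le k+l+m-1.\]
Hence $\dim Y\le(m-1)/2<m-1$. As $P$ is contractible, $H^m(P,Y)=0$.
\end{proof}

\begin{rem}
Without gaps, terms with arbitrarily large $m$ occur. For the $n+1$
coordinate hyperplanes, $H_n(\Delta Q_0,\Delta Q_0^\circ)$ has a
generator $c$. Like every element of $H^0(M;\Z/2)$, the class $h_0(c)$
is idempotent. Thus $r_n=c\ne0$ in the formula for its square.
\end{rem}

\section{The integral ring of an arrangement with gaps}

For arrangements with gaps, the signs $\eps(u,v)$ are all that the
integral ring retains of the determinants of
Proposition~\ref{prop:det}.

\begin{thm}\label{thm:gap}
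Let $\A$ and $\A'$ be arrangements with gaps, each equipped with generic
coordinates. Suppose that an isomorphism $Q_0\cong Q'_0$ preserves $d$
and $\eps$. Then their complements have isomorphic cohomology rings with
coefficients in any commutative ring.
\end{thm}

\begin{proof}
We identify the ambient spaces by their coordinates and the posets by
the given isomorphism. The two arrangements then have the same $X$,
$L_2$ and $K$, and the same labels. Let $f,f'$ be their bilinear adapted
maps and $I,I'$ the maps of Definition~\ref{def:I}. By
Proposition~\ref{prop:lift} and Theorem~\ref{thm:main}, it suffices to
find a chain homotopy between $I$ and $I'$ which is carried by $W$.

The maps $f_t=(1-t)f+tf'$ do not vanish. Choose $(g_1,g_2)$ close to the
identity, admissible for both arrangements, and such that the
transversality condition also holds for $g_1f_t\times g_2f_t$ on
$X\times X\times[0,1]$. Counting intersection points on this complex
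gives an equivariant chain homotopy $D$ with
$I-I'=\partial D+D\partial$.

Let $z=e\otimes\sigma\otimes e'\otimes\tau$ be a cell of degree $i$, with
factors of dimensions $k,p,l,q$, and put $u=\max\sigma$, $v=\max\tau$.
Then
\[d(u\cap v)\ge d(u)+d(v)-n\ge k+2p+l+2q-n=i+p+q.\]
Hence $D(z)\in W_{i+1}$ lies in $W(\lambda(z))$, except possibly when
\[p=q=0,\qquad d(u)=k,\qquad d(v)=l,\qquad u+v=V.\]
Fix such a pair $(u,v)$. The exceptional cells are the top cells of
\[X_{u,v}=S^k\times\{u\}\times S^l\times\{v\},\]
and $i=d(u\cap v)$. If $u=v=V$, then $D$ vanishes on them because
$W_{n+1}=0$. Otherwise the gap condition gives $-1\le i\le n-2$ and
$(k,l)\ne(0,0)$. In particular $X_{u,v}/G$ is a connected closed
manifold. Let
\[\rho\colon W_{i+1}\to W_{i+1}/\partial W_{i+2}\cong\Z\]
be the projection; $T$ acts on the target by $(-1)^{i+1}$.

Let $o$ be the fundamental cycle of $X_{u,v}$. We claim that
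$\rho D(o)=0$. For $i\ge0$, the element $I(o)$ is the class of the
oriented sphere $g_1Su\cap g_2Sv$. It is $\eps(u,v)$ times the
fundamental cycle of $S^i$, up to a sign depending only on $k$, $l$ and
$n$. Thus $\partial D(o)=I(o)-I'(o)=0$, and $D(o)$ is a boundary because
$0<i+1<n$. For $i=-1$, the integer $\rho D(o)$ counts with signs the
crossings of the two spheres during the homotopy. Up to sign, it is the
difference between their linking numbers at the beginning and at the
end. These are equal, as they are determined by $\eps(u,v)$. This proves
the claim.

The antipodal map of $X_{u,v}$ has degree
$(-1)^{k+l}=(-1)^{n+1}(-1)^{i+1}$. Therefore $\rho D$ defines a
top-dimensional cochain on $X_{u,v}/G$ with coefficients in the
orientation system. Its value on the fundamental class is
$\frac12\rho D(o)=0$, so it is a coboundary. Lifting a primitive from
$\Z$ to $W_{i+1}$, we obtain an equivariant map $E$ on the cells of
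codimension one of $X_{u,v}$ such that $\rho(D-E\partial)=0$ on the top
cells. We can then define $E$ equivariantly on the top cells, with
values in $W_{i+2}$, so that $D=E\partial-\partial E$ there. Extend $E$
by zero to $L_2$.

Now $D+\partial E-E\partial$ is again a homotopy between $I$ and $I'$.
It vanishes on the exceptional cells of the pair $(u,v)$ and agrees with
$D$ on those of all other pairs. Doing this for every pair yields a
homotopy carried by $W$.
\end{proof}

\section{Four disjoint subspaces}

We finish by showing that the signs affect the isomorphism type of the
ring modulo~$2$. For $k=1$ the arrangements below are of the two types
studied by Ziegler \cite{Zie}, who distinguished the \emph{integral}
rings of their \emph{linear} complements.

\begin{thm}\label{thm:example}
For every $k\ge1$ there are two arrangements of four pairwise disjoint
$k$-planes in $\R P^{2k+1}$ whose complements have non-isomorphic graded
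cohomology rings with coefficients in $\Z/2$.
\end{thm}

Let $V=\R^{k+1}\times\R^{k+1}$, and let $u_1,\dots,u_4$ be the graphs of
matrices $A_1,\dots,A_4$ with invertible differences. The standard
coordinates are generic, the arrangement has gaps, and $Q$ and $d$ do
not depend on the matrices. For $a\ne b$ define $\eta_{ab}\in\Z/2$ by
\[(-1)^{\eta_{ab}}=\eps(u_a,u_b)=\operatorname{sign}\det(A_b-A_a).\]
Let $E$ be the space of vectors $c\in(\Z/2)^4$ with $\sum c_a=0$. We
identify $c$ with the cycle $\sum c_a\langle u_a,V\rangle$.

\begin{prop}\label{prop:skew}
Let $x=h_{2k}(\langle V\rangle)\in H^1(M;\Z/2)$, and put $y_c=h_k(c)$ for
$c\in E$. Then $x^{k+1}=0$, the group $H^j$ is spanned by $x^j$ for
$j<k$, and
\[H^k=\langle x^k\rangle\oplus\{y_c\colon c\in E\}.\]
The map $c\mapsto x^ky_c$ is an isomorphism $E\to H^{2k}$, and
$y_cy_{c'}=x^ky_{c*c'}$, where
\begin{equation}\label{eq:star}
(c*c')_a=c_a\sum_{b\ne a}\eta_{ab}c'_b+c'_a\sum_{b\ne a}\eta_{ba}c_b.
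\end{equation}
\end{prop}

\begin{proof}
For $j>k$, the homology of $(\Delta Q_j,\Delta Q_j^\circ)$ is spanned by
$\langle V\rangle$. For $0\le j\le k$ it is $E$, in degree one.
Theorem~\ref{thm:mod2} gives $x^j=h_{2k+1-j}(\langle V\rangle)$ and
$x^ky_c=h_0(c)$. In the product $y_cy_{c'}$ only the term $h_0(r_1)$ is
present, and
\[r_1=\sum_{a\ne b}\eta_{ab}\,c_ac'_b\,
 \bigl(\langle u_b,V\rangle+\langle u_a,V\rangle\bigr)=c*c'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Call a two-dimensional subspace $E'\subset E$ \emph{closed} if
$E'*E'\subset E'$. From $\eta_{ab}+\eta_{ba}=k+1$ we get $c*c=(k+1)c$.
Since $*$ is commutative, a plane with basis $c,c'$ is closed if and
only if it contains $c*c'$.

There are seven planes in $E$. The four planes $c_a=0$ are closed by
\eqref{eq:star}. Each of the other three is spanned by the
characteristic vectors of two complementary pairs $\{a,b\}$ and
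$\{a',b'\}$. By \eqref{eq:star}, it is closed if and only if
\begin{equation}\label{eq:cross}
\eta_{aa'}+\eta_{ab'}+\eta_{ba'}+\eta_{bb'}=0.
\end{equation}

Let $\alpha$ and $\beta$ be the transpositions $(1\,2)$ and $(2\,3)$. We
consider the two arrangements given by
\[A_a=\diag(a,a,a,\dots,a)\qquad\text{and}\qquad
  A'_a=\diag(\alpha(a),\beta(a),a,\dots,a).\]
For the first, $\eta_{ab}=0$ if $a<b$ and $\eta_{ab}=k+1$ if $a>b$. For
the second, exactly the values at the pairs $\{1,2\}$ and $\{2,3\}$ are
changed. The left side of \eqref{eq:cross} is as follows.
\[\begin{array}{c|ccc}
 &12\,|\,34&14\,|\,23&13\,|\,24\\\hline
A&0&0&k+1\\
A'&1&1&k+1
\end{array}\]
The second arrangement thus has two closed planes fewer than the first.

By Proposition~\ref{prop:skew}, closed planes correspond to the
three-dimensional subspaces $L\subset H^k$ with $x^k\in L$ whose
products span a two-dimensional subspace of $H^{2k}$. For $k\ge2$, the
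class $x$ is the only non-zero element of $H^1$. The number of closed
planes is then an invariant of the graded ring, and we are done.

For $k=1$, the product $*$ of the first arrangement is zero, so $H^1$
has a three-dimensional subspace on which all products vanish. Suppose
that the second arrangement had one too. It could not contain $x$, since
$xy_c\ne0$ for $c\ne0$. It would therefore have the form
$\{y_c+\ell(c)x\colon c\in E\}$ for a linear form $\ell$. The vanishing
of products would give $c*c'=\ell(c)c'+\ell(c')c$, and all seven planes
would be closed. This contradicts the table.
\end{proof}

\begin{thebibliography}{DGM00}

\bibitem[DCP95]{DCP}
C.~De~Concini and C.~Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[DGM00]{DGM}
P.~Deligne, M.~Goresky, and R.~MacPherson, \emph{L'alg\`ebre de
cohomologie du compl\'ement, dans un espace affine, d'une famille finie
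de sous-espaces affines}, Michigan Math. J. \textbf{48} (2000), 121--136.

\bibitem[dLS01]{dLS}
M.~de~Longueville and C.~Schultz, \emph{The cohomology rings of
complements of subspace arrangements}, Math. Ann. \textbf{319} (2001),
625--646.

\bibitem[Dol72]{Dold}
A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer,
1988.

\bibitem[Sch04]{Sch}
C.~Schultz, \emph{The cohomology ring of the complement of a finite
family of linear subspaces in a complex projective space}, arXiv
preprint, 2004.

\bibitem[WZ\v Z99]{WZZ}
V.~Welker, G.~M. Ziegler, and R.~T. \v Zivaljevi\'c, \emph{Homotopy
colimits -- comparison lemmas for combinatorial applications}, J. Reine
Angew. Math. \textbf{509} (1999), 117--149.

\bibitem[Yuz02]{Yuz}
S.~Yuzvinsky, \emph{Small rational model of subspace complement}, Trans.
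Amer. Math. Soc. \textbf{354} (2002), 1921--1945.

\bibitem[Zie93]{Zie}
G.~M. Ziegler, \emph{On the difference between real and complex
arrangements}, Math. Z. \textbf{212} (1993), 1--11.

\bibitem[Z\v Z93]{ZZ}
G.~M. Ziegler and R.~T. \v Zivaljevi\'c, \emph{Homotopy types of
subspace arrangements via diagrams of spaces}, Math. Ann. \textbf{295}
(1993), 527--548.

\end{thebibliography}

\end{document}
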